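# Pure D-brane Black Holes: BPS Counting with Two Non-abelian Stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the supersymmetric vacua of the D2–D2–D2–D6 quantum mechanics on $T^6$ with charges $(1,1,M,N)$. For $M=1$ the count is known to equal the U-dual helicity trace. We show that this agreement fails with a second non-abelian stack. The F-term equations reduce to an equilibrium problem for three species of particles in the complex plane, which we analyze without numerics. With multiplicity, the $(1,1,2,3)$ and $(1,1,2,5)$ systems have exactly $3600$ and $92304$ vacua, against U-dual values of $5616$ and $195312$. For odd $N\to\infty$, the $(1,1,2,N)$ count is asymptotically a fraction $4/N$ of the prediction. For large coprime $M\approx N$ it is exponentially too small.

## 1 Introduction

Counting D-brane bound states explains the entropy of supersymmetric black holes [1]. In type IIA theory on $T^6$, the helicity trace of a $\frac18$-BPS black hole is known from a U-dual D1–D5 description [2]. For D2–D2–D2–D6 charges $(1,1,M,N)$ with $M,N$ coprime it equals $-\hat c(4MN)$, where

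$$-\vartheta_1(z|\tau)^2\eta(\tau)^{-6}=\sum_{n,\ell}\hat c(4n-\ell^2)\,e^{2\pi i(n\tau+\ell z)}.$$

Chowdhury, Garavuso, Mondal and Sen proposed to recover this number from the vacua of a matrix quantum mechanics, and checked it for $M=1$, $N\le3$ [3]. Chowdhury and Maji reached $N=4$ [4] and then $N=5,6$ [5]. Shi and Turiaci derived the agreement for $M=1$ and all $N$, leaving other multiplicities open [6].

The only count we know with two non-abelian stacks is numerical. For $(1,1,2,3)$, a monodromy search found $3584$ solutions instead of $5616$ [5]. It was left open whether the model, the gauge fixing or the numerics was responsible. We show that the model itself falls short, and we determine the shortfall.

Let $\Omega(M,N)$ be the number of vacua at generic couplings, counted with multiplicity. Put $q=y\zeta$ and

$$\Xi(y,\zeta)=\sum_{n,k}\Xi_{n,k}\,y^n\zeta^k=\frac{\sum_{m\in\mathbb Z}\zeta^m q^{m(m-1)/2}}{\prod_{s\ge1}(1-q^s)^3}.\tag{1.1}$$

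Define $R_N$, $S_N$ and $E_N$ as the coefficients of $y^N\zeta^{N+2}$ in, respectively,

$$\Xi^4,\qquad \Xi^2\cdot\Xi(y^2,\zeta^2),\qquad \Xi^2\sum_{n,k}\Xi_{n,k}^2\,y^{2n}\zeta^{2k}.$$

**Theorem 1.**

(a) For every odd $N$, $\;R_N-\frac32E_N\le\Omega(2,N)\le R_N$. As $N\to\infty$,

$$\Omega(2,N)\sim\frac{e^{2\pi\sqrt{2N}}}{16N^3}\sim\frac4N\,\big(-\hat c(8N)\big).$$

(b) For $N=1,3,5$, $\;\Omega(2,N)=R_N-\frac32S_N$. These values are $56$, $3600$ and $92304$.

(c) For all coprime $M,N$, $\;\Omega(M,N)\le3\cdot20^{M+N}$.

Calogero–Moser spaces [7] were applied to the $M=1$ problem in [6, 8], and our first elimination step extends the one in [8]. The change of variables that follows is modeled on Sklyanin's separation of variables [9]. The reflection in Section 3.3 is analogous to the reproduction of Bethe solutions [10].

Section 2 fixes conventions. Section 3 derives the particle model and proves (c). Section 4 proves (a) and (b), and Section 5 lists what remains open. Appendix A treats coincident eigenvalues.

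## 2 The Pure D-brane System

### 2.1 Gauge Fixing

We use the superpotential of [3], in the conventions of Section 2 of [5]. The six shift symmetries set $\Phi^{(1)}_{1,2,3}=\Phi^{(2)}_{1,2}=0$ and $\operatorname{Tr}\Phi_3^{(3)}=0$. The multiplier $\Phi^{(2)}_3$ imposes $Z^{(12)}Z^{(21)}=-c^{(12)}$, so we fix $Z^{(12)}=1$ and $Z^{(21)}=\beta:=-c^{(12)}$. The remaining complexified gauge group is $GL_M\times GL_N$.

Write $(X,Y,T)=\Phi^{(3)}_{1,2,3}$ and $(\tilde X,\tilde Y,\tilde T)=\Phi^{(4)}_{1,2,3}$. Put $P=Z^{(34)}$, $Q=Z^{(43)}$ and, for $k=1,2$,

$$u_k=Z^{(3k)},\quad \bar u_k=Z^{(k3)},\quad w_k=Z^{(4k)},\quad \bar w_k=Z^{(k4)},\quad a_k=c^{(k3)},\quad b_k=c^{(k4)}.$$

Bars do not denote conjugation. With $U_1(t)=Nc^{(34)}t$ and $U_2(t)=-Mc^{(34)}t$, the superpotential divided by $\sqrt2$ is

$$\begin{aligned}W={}&\operatorname{Tr}\big(-X[Y,T]+a_1Y-a_2X+U_1(T)+TPQ\big)\\&+\operatorname{Tr}\big(-\tilde X[\tilde Y,\tilde T]-b_1\tilde X-b_2\tilde Y+U_2(\tilde T)-\tilde TQP\big)\\&+\bar u_1(Yu_1+\beta u_2-Pw_1)+\bar u_2(u_1-Xu_2+Pw_2)\\&+\bar w_1(\beta w_2-\tilde Xw_1+Qu_1)+\bar w_2(w_1-\tilde Yw_2+Qu_2).\end{aligned}\tag{2.1}$$

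### 2.2 Supersymmetric Solutions

The F-terms require the four brackets in the last two lines of (2.1) to vanish, together with

$$\begin{gathered}[T,X]=u_1\bar u_1+a_1,\qquad [T,Y]=u_2\bar u_2+a_2,\\ [\tilde T,\tilde Y]=w_1\bar w_1+b_1,\qquad [\tilde T,\tilde X]=-w_2\bar w_2-b_2,\\ TP-P\tilde T=-u_1\bar w_1-u_2\bar w_2,\qquad QT-\tilde TQ=w_1\bar u_1-w_2\bar u_2,\\ [X,Y]=U_1'(T)+PQ,\qquad[\tilde X,\tilde Y]=U_2'(\tilde T)-QP,\\ \bar u_1Y=-\bar u_2-\bar w_1Q,\qquad \bar u_2X=\beta\bar u_1+\bar w_2Q,\\ \bar w_1\tilde X=\bar w_2-\bar u_1P,\qquad \bar w_2\tilde Y=\beta\bar w_1+\bar u_2P.\end{gathered}\tag{2.2}$$

A subrepresentation of a solution contains both abelian nodes or neither. Tracing the first two lines over it, or over the quotient, shows that it is zero or everything. Every solution is therefore simple, so its gauge orbit is free and contains exactly one unitary orbit solving the D-terms [11].

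Thus $\Omega(M,N)$ is the sum of the Milnor numbers of $W$ on a smooth quotient. It is constant outside a proper algebraic subset of the couplings, so we may evaluate it on any Zariski-dense set of couplings.

## 3 The Three-Species Model

### 3.1 Reduction of the Superpotential

Suppose first that the eigenvalues $z_i$ of $T$ and $x_j$ of $\tilde T$ are all distinct, and call them $t_I$ collectively. In the eigenbasis, $W$ is a nondegenerate quadratic function of $P,Q$ and the off-diagonal entries of $X,Y,\tilde X,\tilde Y$. The diagonal entries impose $u_{ki}\bar u_{ki}=-a_k$ and $w_{kj}\bar w_{kj}=-b_k$.

Let $\xi^+_I$ be $\bar u_{1i}u_{2i}$ or $\bar w_{1j}w_{2j}$, and let $\xi^-_I$ be $\bar u_{2i}u_{1i}$ or $\bar w_{2j}w_{1j}$. Then $\xi_I^+\xi_I^-=\kappa_I$, where $\kappa_I$ is $a_1a_2$ or $b_1b_2$. Eliminating the other fields leaves

$$W=\sum_{I\ne J}\frac{\xi_I^+\xi_J^-}{t_I-t_J}+\sum_I(\beta\xi_I^++\xi_I^-)+\sum_{i,j}\frac{a_1b_1-a_2b_2}{z_i-x_j}+\sum_iU_1(z_i)+\sum_jU_2(x_j).$$

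For arbitrary $T,\tilde T$ define

$$\begin{aligned}L_+(t)&=1-\bar u_1(t-T)^{-1}u_2-\bar w_1(t-\tilde T)^{-1}w_2=\frac{\prod_{l=1}^{M+N}(t-\mu_l)}{\prod_I(t-t_I)},\\ L_-(t)&=\beta+\bar u_2(t-T)^{-1}u_1+\bar w_2(t-\tilde T)^{-1}w_1.\end{aligned}\tag{3.1}$$

We trade the $\xi_I^+$ for the $\mu_l$. Expanding $L_+$ at infinity gives $\sum\xi_I^+=\sum\mu_l-\sum t_I$. Its constant term at $t_J$ gives

$$\xi_J^-\Big(1+\sum_{I\neq J}\frac{\xi_I^+}{t_I-t_J}\Big)=\kappa_J\Big(\sum_l\frac1{\mu_l-t_J}+\sum_{I\ne J}\frac1{t_J-t_I}\Big).$$

Hence, with $V(t)=\sum_i(t-z_i)^{-1}$,

$$W=p_1\sum_iz_i+\sum_j\big(p_2x_j+g_2V(x_j)\big)+\sum_l\big(p_3\mu_l+g_3V(\mu_l)\big)+\sum_{j,l}\frac{\epsilon}{\mu_l-x_j},\tag{3.2}$$

where

$$\begin{gathered}g_2=(b_2-a_1)(b_1+a_2),\qquad g_3=a_1a_2,\qquad\epsilon=b_1b_2,\\ p_1=Nc^{(34)}-\beta,\qquad p_2=-Mc^{(34)}-\beta,\qquad p_3=\beta.\end{gathered}$$

The five parameters $p_2,p_3,g_2,g_3,\epsilon$ are independent.

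We work on the slice $\sum z_i=0$. A configuration is *admissible* if all its points are distinct. To *perturb* (3.2) is to add a small polynomial potential, of sufficiently high degree, for each species.

**Proposition 2.** At generic couplings, a vacuum is determined by its unordered configuration $(z,x,\mu)$, and it has $z_i\ne x_j$ for all $i,j$. A configuration with $z_i\neq x_j$ comes from a vacuum exactly when it is a limit of admissible critical points as the perturbation is removed. The multiplicity of an isolated vacuum is the number of such points near it for a generic perturbation.

The proof is in Appendix A.

### 3.2 Conservation of the Count

Let the particles range over a bounded region. Let the equations depend holomorphically on a connected parameter space that includes the perturbations. The equations can be solved for the perturbations, so the admissible solutions form a manifold with the dimension of the parameter space.

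Suppose the closure of this manifold avoids the boundary of the region. It is then proper over the parameters. Its fibers are compact analytic subsets of affine space, hence finite, so it is a branched cover. We call its degree the *count*. This is the number of admissible solutions at generic parameters.

We control the boundary by *force balance*: when the equations of a group of particles are added, their mutual forces cancel.

**Proof of Theorem 1(c).** A group with populations $(m,n,k)$ feels the constant force

$$mp_1+np_2+kp_3=(mN-nM)c^{(34)}+(k-m-n)\beta.$$

For coprime $M,N$ this is nonzero on every proper nonempty group. A solution therefore cannot split into distant groups, so solutions are bounded and $\Omega(M,N)$ is finite.

Now label all $s=2(M+N)$ particles. The equations read

$$\sum_JB_{IJ}(t_I-t_J)^{-2}=p_I,$$

with $B$ antisymmetric and supported on the complete tripartite graph $K_{M,N,M+N}$. Vary the $B_{IJ}$ and $p_I$ slightly, keeping $\sum p_I=0$. The labeled count is at least $M!\,N!\,(M+N)!\,\Omega(M,N)$.

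For generic $B$, no limit of solutions has two adjacent particles colliding. Otherwise, rescaling the smallest collision would give a solution with $p=0$ on a connected subgraph with $r\ge2$ vertices. This imposes $r-1$ independent linear conditions on $B$, with only $r-2$ shape parameters available.

The equations are $s-1$ quadrics in the variables $(t_I-t_J)^{-1}$ attached to the edges. These variables sweep out a cone of dimension $s-1$. Its degree $d$ is the absolute value of the linear coefficient of the chromatic polynomial [12]. Bézout's theorem bounds the labeled count by $2^{s-1}d$.

The chromatic polynomials of complete tripartite graphs have exponential generating function $(e^x+e^y+e^\zeta-2)^t$. Therefore

$$\Omega(M,N)\le\tfrac12\,4^{M+N}\,[x^My^N\zeta^{M+N}]\Big(-\log\big(e^{-x}+e^{-y}+e^{-\zeta}-2\big)\Big).$$

The series has nonnegative coefficients. At $x=y=0.23$, $\zeta=0.88$ it converges to a value below $6$, and $4/(0.23\cdot0.88)<20$. ∎

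Since $20<e^\pi$, this bound is exponentially smaller than $-\hat c(4MN)\sim e^{2\pi\sqrt{MN}}/(4MN)^2$ when $M,N\to\infty$ with $M/N\to1$.

### 3.3 Particles in a Trap

At fixed $z_i$, the equations for $n$ particles $x_j$ and $k$ particles $\mu_l$ have the form

$$f(x_j)+\epsilon\sum_l(\mu_l-x_j)^{-2}=0,\qquad h(\mu_l)-\epsilon\sum_j(\mu_l-x_j)^{-2}=0.\tag{3.3}$$

As $\epsilon\to0$, force balance confines a group with populations $(n',k')$ to a zero of $n'f+k'h$.

The *harmonic trap* is $f=\rho t$, $h=t$. Its count does not depend on $\epsilon\ne0$, by scaling. It does not depend on $\rho\notin\mathbb Q_{\le0}$, by Section 3.2. Call this count $\Xi_{n,k}$.

Suppose $f$ and $h$ are close to one function with $d$ simple zeros in the region, and $\epsilon$ is small. All particles then lie in small discs around those zeros. We can switch off the forces between different discs, and linearize in each disc, without meeting the boundary. The count thus has generating function $\Xi^d$.

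**Lemma 3.** The counts $\Xi_{n,k}$ are given by (1.1).

*Proof.* Exchanging the species gives $\Xi_{n,k}=\Xi_{k,n}$.

The $\mu_l$ are $k$ of the $2n+1$ roots, in the trap, of

$$\mathcal N(t)=\prod_j(t-x_j)^2\Big(h(t)-\epsilon\sum_j(t-x_j)^{-2}\Big).$$

Expanding at $x_j$ gives $-\epsilon(\log\mathcal N)''(x_j)=2h(x_j)$. For $h=t$, the left side is the sum of $\epsilon(\mu-x_j)^{-2}$ over all roots $\mu$. Hence the $x_j$ and the complementary roots solve (3.3) with

$$(\epsilon,f,h)\to(-\epsilon,\,f+2h,\,-h).$$

Perturbing $h$ adds only a small holomorphic correction to this system, and generically it makes all roots simple. For non-real $\rho$ the new system is again a harmonic trap. So $\Xi_{n,k}\le\Xi_{n,2n+1-k}$, and equality follows by symmetry.

With $m=k-n$, the two reflections act as $m\to-m$ and $m\to1-m$. Both preserve $L=n-m(m-1)/2$, so $\Xi_{n,k}$ depends only on $L$:

$$\Xi=\varphi(q)\sum_m\zeta^mq^{m(m-1)/2}=\varphi(q)\,(1+\zeta)\prod_{s\ge1}(1-q^s)(1+q^s\zeta)(1+q^s/\zeta).$$

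To find $\varphi$, take $n\ge1$ and $\rho\to\infty$. Force balance sends every $x_j$ to $0$. Three roots of $\mathcal N$ then approach the cube roots of $n\epsilon$, and the others approach $0$.

Particles at the three outer roots exert a bounded force on the $x_j$, which we can switch off without meeting the boundary. Each outer root is then empty or occupied independently of the inner solution. So $\sum_k\Xi_{n,k}\zeta^k$ is divisible by $(1+\zeta)^3$. For $n=0$ the sum is $1+\zeta$.

Dividing $\Xi$ by $1+\zeta$ and setting $\zeta=-1$ now gives $\varphi(q)\prod(1-q^s)^3=1$. ∎

In particular,

$$[y^n\zeta^k]\,\Xi^2=\big|\hat c\big(4n-(k-n-1)^2\big)\big|.\tag{3.4}$$

**Lemma 4.** For $n\le2$ and generic $\rho$, the harmonic trap has $\Xi_{n,k}$ admissible nondegenerate solutions. Their critical values are distinct.

*Proof.* The case $n=0$ is immediate. Otherwise it suffices to take $\rho$ large.

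For $n=1$ we have $x\to0$, and the $\mu_l$ form any subset of the cube roots of $\epsilon$. The critical value tends to $\frac32\sum\mu_l^2$, which distinguishes subsets of equal size.

For $n=2$, the rescaled inner equations with one $\mu$ have three simple solutions:

$$x=\pm a,\qquad \mu=ia,\qquad a^3=\frac{\epsilon}{2i\rho}.$$

Their critical values $3\rho a^2$ are distinct and of order $\rho^{1/3}$. Adding a subset of the three outer roots contributes $\frac32\sum\mu_l^2$ as before.

This constructs $\binom3k$ solutions for $n=1$ and $3\binom3{k-1}$ for $n=2$. By (1.1) there are no others. ∎

## 4 SUSY Vacua for the $(1,1,2,N)$ Systems

### 4.1 Separating the Two D2-branes

Let $N$ be odd. Put $z_{1,2}=\pm\lambda$ and $\delta=\lambda^2$, so that $V=2t/(t^2-\delta)$. Choose $(p_2,p_3,g_2,g_3)$ generic and close to $(1,1,1,1)$, and then take $\epsilon$ small. We first solve (3.3) at fixed $\delta\ne0$, with $f=p_2+g_2V'$ and $h=p_3+g_3V'$.

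All particles lie near the four zeros of $1+V'$, uniformly in $\delta$. Here distance is measured in units of $d(t)=\min(1,|t-\lambda|,|t+\lambda|)$.

To see this, take any sequence of solutions with $\epsilon\to0$ and the four parameters tending to $1$. Pass to a subsequence and group a particle at $t$ with those at distance $o(d(t))$ from it. The remaining particles exert a force $O(\epsilon d^{-2})$. Force balance gives $1+V'(t)=o(d^{-2})$. After rescaling by $d$, Hurwitz's theorem places a zero of $1+V'$ within $o(d)$ of $t$.

These partial solutions therefore form a cover of the punctured $\delta$-plane with $R_N=[y^N\zeta^{N+2}]\,\Xi^4$ sheets, counted with multiplicity. The remaining equation is $\nu=0$, where

$$\nu=\frac{\partial W}{\partial\delta}=g_2\sum_j\frac{2x_j}{(x_j^2-\delta)^2}+g_3\sum_l\frac{2\mu_l}{(\mu_l^2-\delta)^2}.\tag{4.1}$$

Let $\Pi(\delta)$ be the product of $\nu$ over the sheets. It is holomorphic on $\mathbb C^*$ with polynomial growth at both ends, so it is a Laurent polynomial. Its coefficients are continuous in $\epsilon$, including at $\epsilon=0$.

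By Proposition 2 and Rouché's theorem, the number of vacua with $\delta\ne0$ is the number of zeros of $\Pi$. This is its highest exponent minus its lowest exponent.

### 4.2 The Two Ends

**Large $\delta$.** The particles form two groups near $\pm\lambda$, with populations $(n_1,k_1)$ and $(n_2,k_2)$. Force balance gives

$$2\lambda\nu\to(n_1-n_2)p_2+(k_1-k_2)p_3.$$

This is nonzero because $N$ is odd. The highest exponent of $\Pi$ is therefore $-R_N/2$.

**Small $\delta$.** There are two inner traps near $\pm i\lambda$ and two outer traps near $\pm\sqrt2$. Let $(n_\pm,k_\pm)$ be the inner populations. Call a sheet *balanced* if they are equal. There are $E_N$ balanced sheets.

By (4.1), $\nu=O(\lambda^{-3})$ on every sheet, and

$$\lambda^3\nu=\tfrac i2\big[(n_+-n_-)g_2+(k_+-k_-)g_3\big]+o(1)\qquad(\lambda,\epsilon\to0).$$

Unbalanced sheets thus have a pole of exact order $\lambda^{-3}$.

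At $\epsilon=0$, a group $(n',k')$ sits at a critical point of $Ft+GV(t)$, where $F=n'p_2+k'p_3$ and $G=n'g_2+k'g_3$. An inner group has critical value $\mp iG/\lambda\pm iF\lambda+O(\lambda^3)$. On a balanced sheet the displayed terms cancel, so $\nu$ tends to the outer contribution

$$\nu_0=\sum_{\text{outer groups}}\pm2G\,(F/2G)^{3/2}.\tag{4.2}$$

Groups with non-proportional populations give terms branched along different lines $G=0$, and these are linearly independent. So $\nu_0$ can vanish generically only if the two outer traps hold equally many $x_j$. Together they hold the odd number $N-2n_+$. Hence $\nu_0\ne0$.

**Lemma 5.** Fix a small $\epsilon\ne0$ and balanced inner populations $(n,k)$ with $n\le2$. Of the $\Xi_{n,k}^2$ inner solutions, exactly $\Xi_{n,k}$ give sheets on which $\nu$ stays bounded and away from zero as $\delta\to0$. On the others, $\nu$ has a pole of exact order $\lambda^{-3}$.

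*Proof.* Write the inner positions as $\lambda s$. Apart from terms depending only on the outer particles, the superpotential is

$$\lambda^{-1}W_0(s)+\lambda W_1(s)+\epsilon\lambda^2W_2(s)+O(\lambda^3).$$

Here $W_0$ is (3.2) with $z=\pm1$ and $p_1=p_2=p_3=0$, and $W_0,W_1$ are odd in $s$. The terms $W_1,W_2$ depend holomorphically on the outer configuration and stay bounded as $\epsilon\to0$.

Put $s=\pm(i+\epsilon^{1/3}\tau_\pm)$ in the two inner traps. Then

$$W_0=\epsilon^{2/3}\big[H(\tau_+)-H(\tau_-)\big]+O(\epsilon),$$

where $H$ is a harmonic trap potential with $\rho=g_2/g_3$. By Lemma 4, the critical points of $W_0$ are nondegenerate and are labeled by pairs of trap solutions. Each extends holomorphically in $\lambda$ and the outer configuration, and the outer equations then have count given by $\Xi^2$.

If the two trap solutions differ, Lemma 4 gives $W_0\ne0$. Then $\nu\sim-W_0/2\lambda^3$.

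If they agree, uniqueness makes the critical point of $W_0$ invariant under $s\to-s$. The critical value in the inner variables is then even in $\lambda$, hence holomorphic in $\delta$. At $\delta=0$, $\nu$ differs from (4.2) by an amount that vanishes with $\epsilon$. ∎

**No vacuum has $\delta=0$.** By Proposition 2, such a vacuum has all $x_j\ne0$. It is a limit of perturbed admissible critical points, along which $\delta\to0$ and $\nu\to0$. These have $n_\pm=0$. The estimates above hold with a vanishing perturbation as well, and they keep $\nu$ away from zero. This is a contradiction, so $\Omega(2,N)$ is the number of zeros of $\Pi$.

### 4.3 Arbitrary Odd $N$

The lowest exponent of $\Pi$ is at least $-\frac32R_N$, which gives $\Omega(2,N)\le R_N$.

At $\epsilon=0$ the lowest exponent is exactly $-\frac32(R_N-E_N)$. That coefficient remains nonzero for small $\epsilon$, which gives $\Omega(2,N)\ge R_N-\frac32E_N$.

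From (1.1),

$$\sum_{N\ge0}R_Nq^N=\frac{\sum_{m_1+\dots+m_4=2}q^{\sum m_i(m_i-1)/2}}{\prod(1-q^s)^{12}}=\frac{6+8q+24q^2+30q^4+24q^5+\cdots}{\prod(1-q^s)^{12}}.\tag{4.3}$$

For $q=e^{-\sigma}\to1$ this is asymptotic to $\frac12(\sigma/2\pi)^{9/2}e^{2\pi^2/\sigma}$. Ingham's theorem [13] converts a behavior $C\sigma^be^{A/\sigma}$, for nondecreasing coefficients, into

$$\frac{C}{2\sqrt\pi}\,A^{b/2+1/4}N^{-b/2-3/4}e^{2\sqrt{AN}}.$$

This gives $R_N\sim e^{2\pi\sqrt{2N}}/16N^3$. Applied to (3.4), it gives $-\hat c(8N)\sim e^{2\pi\sqrt{2N}}/64N^2$.

It remains to show that $E_N=o(R_N)$. By (1.1), $\Xi_{n,k}$ is the number $\pi_3(L)$ of three-colored partitions of $L$, and $\pi_3(L+1)/\pi_3(L)\to1$.

Fix $J$. Replace the equal inner populations by $(n+r,k+r)$ and $(n-r,k-r)$ for $1\le r\le J$. Each term of $E_N$ then yields $J$ distinct terms of $R_N$. Their weights are at least half as large once $L$ exceeds some $L_0(J)$, so those terms of $E_N$ total at most $2R_N/J$.

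By (3.4), the terms with $L\le L_0$ total at most a power of $N$ times $e^{2\pi\sqrt N}$. Since $J$ is arbitrary, this proves Theorem 1(a). ∎

### 4.4 The $(1,1,2,3)$ and $(1,1,2,5)$ Systems

For $N\le5$ every balanced sheet has $n_\pm\le2$. By Lemma 5, $\nu$ is finite and nonzero at $\delta=0$ on exactly $S_N$ sheets. On all the others it has a pole of order $\delta^{-3/2}$. Hence

$$\Omega(2,N)=\tfrac32(R_N-S_N)-\tfrac12R_N=R_N-\tfrac32S_N.$$

### Result

We evaluate $R_N$ from (4.3), using

$$\prod(1-q^s)^{-12}=1+12q+90q^2+520q^3+2535q^4+10908q^5+\cdots.$$

With $\hat c(3)=8$, $\hat c(11)=152$ and $\hat c(19)=1560$, equations (1.1) and (3.4) give

$$S_1=2\cdot8,\qquad S_3=2(152+3\cdot8),\qquad S_5=2(1560+3\cdot152+8+9\cdot8).$$

| Charges | $R_N$ | $S_N$ | Vacua | U-dual value |
|---|---|---|---|---|
| $(1,1,2,1)$ | 80 | 16 | **56** | 56 |
| $(1,1,2,3)$ | 4128 | 352 | **3600** | 5616 |
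| $(1,1,2,5)$ | 98592 | 4192 | **92304** | 195312 |

This proves Theorem 1(b). ∎

### Remarks

The first row reproduces the count of [3], with the non-abelian stack placed at a different node. For $M=1$ there are two traps and no modulus $\delta$. The argument of Section 4.1 then gives $\Omega(1,N)=[y^N\zeta^{N+1}]\,\Xi^2=-\hat c(4N)$, which is the result of [6].

Our value $3600$ exceeds the numerical count of [5] by sixteen. We have not determined whether those solutions were lost in path tracking, lie outside the gauge slice used there, or are multiple roots. In any case, no search can find $5616$ vacua of this superpotential at generic couplings.

## 5 Conclusion and Future Directions

With two non-abelian stacks, the vacua of the cubic superpotential undercount the U-dual index. For $M=2$ the leading entropy is correct, but the logarithmic term is $-3\log N$ instead of $-2\log N$. For $M\approx N$ the leading entropy is already too small.

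**An exact formula for all odd $N$.** We expect $\Omega(2,N)=R_N-\frac32S_N$ for every odd $N$, but have proved it only for $N\le5$. The missing step is Lemma 5 for $n\ge3$.

**The missing states.** Our results concern the classical vacua of (2.1) and do not contradict U-duality. That superpotential describes small fields and ignores the periodicity of the torus. Bound states at finite field values are natural candidates for the deficit, but we have not constructed them.

## Appendix A: Proof of Proposition 2

In this appendix $U_1$ and $U_2$ are arbitrary polynomials.

### A.1 The Two Spectra Are Disjoint

Put $\mathcal R=(t-T)^{-1}$, $\tilde{\mathcal R}=(t-\tilde T)^{-1}$, $v=\operatorname{Tr}\mathcal R$ and $\tilde v=\operatorname{Tr}\tilde{\mathcal R}$. Equation (2.2) gives $\bar u_k\mathcal Ru_k=-a_kv$ and $\bar w_k\tilde{\mathcal R}w_k=-b_k\tilde v$. It also gives

$$P\tilde{\mathcal R}-\mathcal RP=\mathcal R(u_1\bar w_1+u_2\bar w_2)\tilde{\mathcal R},\qquad Q\mathcal R-\tilde{\mathcal R}Q=\tilde{\mathcal R}(w_1\bar u_1-w_2\bar u_2)\mathcal R.$$

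Now commute the adjoint fields to the left, using $[\mathcal R,X]=\mathcal R[T,X]\mathcal R$ and its analogs. For $\Psi_k=\bar w_k\tilde{\mathcal R}\chi$ with $\chi\in\mathbb C^N$, this gives

$$\begin{aligned}\bar w_1\tilde{\mathcal R}\tilde X\chi+\bar u_1\mathcal RP\chi&=(b_2\partial_t+a_1v)\Psi_1+L_+\Psi_2,\\ \bar w_2\tilde{\mathcal R}\tilde Y\chi-\bar u_2\mathcal RP\chi&=L_-\Psi_1-(b_1\partial_t+a_2v)\Psi_2.\end{aligned}\tag{A.1}$$

For $\Psi_k=\bar u_k\mathcal R\chi$ with $\chi\in\mathbb C^M$, it gives

$$\begin{aligned}\bar u_1\mathcal RY\chi+\bar w_1\tilde{\mathcal R}Q\chi&=-(a_2\partial_t-b_1\tilde v)\Psi_1-L_+\Psi_2,\\ \bar u_2\mathcal RX\chi-\bar w_2\tilde{\mathcal R}Q\chi&=L_-\Psi_1-(a_1\partial_t-b_2\tilde v)\Psi_2.\end{aligned}\tag{A.2}$$

Subtract the first line of (A.2) at $\chi=u_1$ from the first line of (A.1) at $\chi=w_1$. The result is

$$L_+L_-=\beta+a_1a_2\,v'+b_1b_2\,\tilde v'.\tag{A.3}$$

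Let $0$ be an eigenvalue of $T$ and $\tilde T$ with multiplicities $m$ and $n$, not both zero. By (A.3), for some integer $e$,

$$L_\pm\sim C_\pm t^{-1\mp e},\qquad C_+C_-=-(ma_1a_2+nb_1b_2).\tag{A.4}$$

Let $d$ be the least integer such that every $\Psi$ of either kind has $\Psi_1=O(t^{-d})$ and $\Psi_2=O(t^{e-d})$. The left sides of (A.1) and (A.2) obey the same bounds. For a $\Psi$ attaining the bound, the leading terms on the right must therefore cancel. The resulting determinant condition says that $ma_1a_2+nb_1b_2$ equals

$$(ma_1-db_2)\big(ma_2-(d-e)b_1\big)\qquad\text{or}\qquad(da_2+nb_1)\big((d-e)a_1+nb_2\big).$$

The integers here are bounded in terms of $M$ and $N$. At generic couplings the equality is thus an identity in $a_k,b_k$, and comparing coefficients forces $mn=0$. So the spectra of $T$ and $\tilde T$ are disjoint.

### A.2 The Eigenvalues and $L_\pm$ Determine the Solution

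Gauge invariants are generated by closed words in the fields, namely traces and products such as $\bar u\cdots u$ [14]. The *degree* of a word is its number of letters $X,Y,\tilde X,\tilde Y$. We claim that every closed word is a polynomial in words of degree zero and the inverse resultant of the two characteristic polynomials.

Because the spectra are disjoint, (2.2) expresses $P$ and $Q$ through $T,\tilde T,u,\bar u,w,\bar w$. So we may work at one node, say the third. Modulo lower degree, the letters $T,X,Y$ commute, and we need only consider $F=T^iX^jY^l$.

The traces of $[X,TF]$ and $[Y,TF]$ vanish. Modulo lower degree they give

$$\bar u_1Fu_1\equiv-a_1\operatorname{Tr}F,\qquad\bar u_2Fu_2\equiv-a_2\operatorname{Tr}F.$$

The F-terms lower the degree whenever $X$ meets $u_2$ or $\bar u_2$, and whenever $Y$ meets $u_1$ or $\bar u_1$. If $j+l\ge1$, this reduces both mixed words $\bar u_1Fu_2$ and $\bar u_2Fu_1$. It also reduces one of the two diagonal words, hence $\operatorname{Tr}F$ and the other diagonal word. The claim follows by induction.

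Words of degree zero are read off from the eigenvalues and the partial fractions of $L_\pm$. With (A.3), this shows that $(z,x,\mu)$ determines the solution. It also shows that bounded eigenvalues and bounded numerators of $L_\pm$, with the two spectra kept apart, give bounded invariants.

### A.3 Multiple Eigenvalues Impose an Extra Condition

Fix the eigenvalues and $L_\pm$, and let $0$ be an eigenvalue of $\tilde T$ of multiplicity $n$. Eliminate $P$, $Q$ and the blocks joining its generalized eigenspace to the others. Shift $\tilde X,\tilde Y$ by functions of $\tilde T$, and drop the tildes. On this eigenspace, the fields are critical for

$$\operatorname{Tr}\big(-X[Y,T]-b_1X-b_2Y+G(T)\big)-\bar w_1Xw_1-\bar w_2Yw_2+\bar w_1\alpha_-(T)w_2+\bar w_2\alpha_+(T)w_1.$$

Here $\alpha_\pm$ are the regular parts of $L_\pm$ at $0$, and $G$ differs from $U_2$ by a fixed function. An eigenvalue of the third node gives the same form after $(X,Y)\to(Y,-X)$.

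The equation for $T$ is

$$[X,Y]=\sum_i\gamma_iT^i+K,$$

where $G'=\sum\gamma_it^i$ and $K$ is the $T$-derivative of the last two terms of the potential. Its trace fixes $\gamma_0$. We show that for $n\ge2$ there is a second, independent linear condition on the $\gamma_i$. Let $e$ be as in (A.4).

*Case $e\ne0$.* Using (A.4),

$$\operatorname{Tr}(T^2K)+\bar w_1(TX+XT)w_1=e\,n\,b_1b_2.$$

The identity $\operatorname{Tr}(T^2[X,Y])=\operatorname{Tr}(X[Y,T^2])$ then gives $\operatorname{Tr}(TX)=-enb_2/2\neq0$.

The reduction of Section A.2 involves $G$ in words of degree one only through $\operatorname{Tr}(T^{i+1}G'(T))$, which vanishes. So $\operatorname{Tr}(X[X,Y])=0$ is a linear condition with fixed coefficients, and it involves $\gamma_1$.

*Case $e=0$.* Give $T$ weight $1$, and give $X$ and $Y$ weight $-1$. The reduction of Section A.2 never lowers the total weight, and each use of $\gamma_i$ raises it by $i+2$.

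Words of degree zero and positive weight vanish, because $L_\pm$ have simple poles. Hence all words of positive weight vanish, and words of weight at least $-2$ do not depend on $\gamma_1,\gamma_2,\dots$.

So $\operatorname{Tr}(X^2[X,Y])=0$ is a linear condition with fixed coefficients. The coefficient of $\gamma_2$ is $\operatorname{Tr}(T^2X^2)$. From $\operatorname{Tr}[Y,T^3X^2]=0$,

$$3b_1\operatorname{Tr}(T^2X^2)=-\bar w_1TX^2Tw_1=\bar w_1(w_2\bar w_2+b_2)^2w_1=-n(n-1)\,b_1b_2^2\ne0.$$

The last step uses $\bar w_kw_k=-nb_k$ and $(\bar w_1w_2)(\bar w_2w_1)=nb_1b_2$.

### A.4 Completion of the Proof

Let the $D$ coefficients of $U_1'$ and $U_2'$ vary, with $D$ large. The F-terms are as many as the coordinates of the smooth quotient. Every component of the total solution variety therefore has dimension at least $D$.

Consider the stratum with $r$ distinct eigenvalues. Given these, (A.3) allows finitely many $L_\pm$, and by Section A.2 these data and the potentials determine the solution. Section A.3 imposes $r$ conditions on the potentials, and at least $r+1$ if some eigenvalue is multiple. So the locus with a multiple eigenvalue has dimension less than $D$.

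The same holds for the locus with a multiple $\mu_l$, since the right side of (A.3) has simple zeros for generic eigenvalues. Admissible solutions are therefore dense. By translation covariance, they are also dense on the slice $\operatorname{Tr}T=0$.

Thus every vacuum is a limit of admissible critical points. Under a generic change of $U_1,U_2$, an isolated vacuum splits into admissible critical points, which are nondegenerate by Sard's theorem. Their number is its multiplicity.

For the converse, add also a potential $\sum_lU_3(\mu_l)$. By (3.1) this is a polynomial in words of degree zero. It changes the F-terms only by terms of degree zero and leaves the first three lines of (2.2) intact. The reduction of Section A.2 therefore still applies.

At an admissible solution, $L_-$ has the same polar parts as

$$\frac{\beta+U_3'+a_1a_2v'+b_1b_2\tilde v'}{L_+},$$

whose numerator vanishes at every $\mu_l$. So the numerators of $L_\pm$ stay bounded along any convergent sequence of configurations. If the limit has $z_i\ne x_j$, all invariants stay bounded, and the sequence converges to a vacuum.

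The number of admissible points near an isolated vacuum is therefore at most its multiplicity. The nondegenerate points found at $U_3=0$ persist for small $U_3$, so equality holds. ∎
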